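# The free cocompletion of a point in constructive mathematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classically, the homotopy theory of spaces is the free cocompletion of a point among derivators. Shulman asked whether a constructive homotopy theory can have this property, and treated the 1-truncated case. Using weak model structures on diagrams of semi-simplicial sets, we construct a derivator $\mathbb S$ without excluded middle or choice, and determine its universal property. For every left derivator $\mathbb D$, the cocontinuous morphisms $\mathbb S\to\mathbb D$ correspond to the objects of $\mathbb D(1)$ for which the infinite zigzag is contractible.

Countable choice makes this condition automatic, so that $\mathbb S$ is then the free cocompletion of a point. This hypothesis is sharp: in ZF with a free ultrafilter on $\mathbb N$, the unrestricted universal property is equivalent to countable choice.

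*Keywords.* Derivators, weak model categories, semi-simplicial sets, constructive mathematics.

## 1 Introduction and preliminaries

### 1.1 Introduction

A derivator describes a homotopy theory through its homotopy categories of diagrams and the Kan extensions between them. We use the constructive form of the axioms, following Shulman [Sh]. The set of objects of a small category $A$ is denoted $A_0$ and regarded as a discrete category.

**1.1.1 Definition.** A *prederivator* is a 2-functor $\mathbb D\colon \mathrm{Cat}^{op}\to\mathrm{CAT}$. It is a *left derivator* if:

- **(D1)** $\mathbb D(\coprod_{j\in J}A_j)\to\prod_{j\in J}\mathbb D(A_j)$ is an equivalence whenever $J$ is a projective set.
- **(D2)** $\mathbb D(A)\to\mathbb D(A_0)$ is conservative.
- **(D3)** Each restriction functor $u^*$ has a specified left adjoint $u_!$.
- **(D4)** For $u\colon A\to B$ and $v\colon C\to B$, with comma category $A\xleftarrow{p}u/v\xrightarrow{q}C$, the mate $q_!p^*\to v^*u_!$ is invertible.

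A morphism of prederivators is a pseudonatural transformation. It is *cocontinuous* if it commutes with the functors $u_!$. We write $\mathrm{Hom}_!$ for the category of cocontinuous morphisms and modifications.

With the axiom of choice these are the usual axioms. Cisinski [C], after Heller [Hel], proved that the derivator $\mathrm{Hot}$ of spaces is then the *free cocompletion of a point*: evaluation at the point is an equivalence $\mathrm{Hom}_!(\mathrm{Hot},\mathbb D)\to\mathbb D(1)$. This characterizes spaces without reference to a model.

Constructively there are several candidates for the homotopy theory of spaces. Some are simplicial [H20, H19, GSS] and others cubical [ACCRS, CS], and their constructive comparison is left open in [CS]. Shulman [Sh] proposed the universal property as a criterion. He proved that setoids form the free cocompletion of a point in a class of 1-truncated derivators, and conjectured that an untruncated version exists. To our knowledge, no constructive result beyond the 1-truncated one was available.

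Our answer involves one extra condition. Let $Z$ be the *half-line*, the poset on $\mathbb N$ given by
$$0<1>2<3>4<\cdots,$$
and let $q\colon Z\to 1$ be the projection. Call $E\in\mathbb D(1)$ *archimedean* if the counit $q_!q^*E\to E$ is invertible.

**1.1.2 Theorem.** *There is a left derivator $\mathbb S$, constructed without excluded middle or choice, such that $\mathbb S(1)$ is the homotopy category of the constructive Kan–Quillen model structure and:*

1. *For every left derivator $\mathbb D$, evaluation at the point is an equivalence from $\mathrm{Hom}_!(\mathbb S,\mathbb D)$ to the full subcategory of archimedean objects of $\mathbb D(1)$.*
2. *Assuming countable choice, every object is archimedean. Hence $\mathbb S$ is the free cocompletion of a point among all left derivators.*
3. *In ZF with a free ultrafilter on $\mathbb N$, the conclusion of (2) implies countable choice.*

The counterexample behind (3) applies to every candidate in which the half-line is contractible. So Shulman's question has a positive answer under countable choice, and a negative answer for all such candidates without it. We do not decide whether, without countable choice, there is a free left derivator in which the half-line fails to be contractible.

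The construction of $\mathbb S$ rests on the main idea of Henry's paper [H20]: it is enough to control maps from cofibrant to fibrant objects, and a cylinder can be obtained from a cospan that has no projection. This gives a homotopy theory of semi-simplicial sets in which every object is cofibrant. In particular, the nerve of a category is cofibrant even when one cannot decide which arrows are identities.

The universal property needs a further argument. The classical proof treats anodyne extensions by induction on cell attachments. Here that induction is unavailable, because the axioms do not say that a morphism of $\mathbb D(\mathbb N)$ is invertible when each of its components is. We replace it by one natural retraction built from iterated subdivisions. All the unbounded steps are then concentrated in the contraction of finite posets along $Z$.

### 1.2 Overview of the paper

Section 2 constructs $\mathbb S$ and shows that it also has right Kan extensions. Section 3 proves the universal property; its combinatorial core is Subsection 3.3, which is independent of Subsection 3.2. Section 4 proves parts (2) and (3) of Theorem 1.1.2. Appendix A reviews the calculus of constant diagrams, in the indexed form used in Sections 3 and 4.

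### 1.3 Logical framework

We work in CZF, except in Subsection 4.2. Statements about large categories are read as schemata. As in [H20], a lifting property means a function choosing the lifts. We pass to the quotients of the hom-setoids of [H20], so our homotopy categories are ordinary categories and invertibility is a proposition.

A set is *projective* if every surjection onto it has a section. *Countable choice* says that $\mathbb N$ is projective. We identify a category over a set $I$ with an $I$-indexed family of categories. The natural numbers with their usual order form the poset $\omega$.

## 2 The derivator of semi-simplicial sets

### 2.1 Weak model structures on diagrams

**2.1.1 Notation.** Let $\mathcal S$ be the category of semi-simplicial sets. The symbols $\Delta^n$, $\partial\Delta^n$ and $\Lambda^n_k$ denote semi-simplicial objects. We write $\otimes$ for the geometric product [H20, 5.5.4] and $*=\Delta^0$ for its unit.

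We use the following results of [H20].

- **(W1)** [2.1.16, 2.2.6, 2.2.10] The homotopy category of a weak model category is the category of bifibrant objects and homotopy classes of maps. Any cylinder defines the same homotopy relation. The homotopy category is also the localization of the fibrant objects at acyclic fibrations, and of the cofibrant objects at acyclic cofibrations. A (co)fibration between (co)fibrant objects is acyclic if and only if it is an equivalence.
- **(W2)** [2.4.3, 2.4.6] The functors of a Quillen pair preserve equivalences between cofibrant, respectively fibrant, objects, and induce an adjunction on homotopy categories. A right Quillen functor that reflects acyclicity of fibrations reflects equivalences.
- **(W3)** [5.5.6] Boundary inclusions and horn inclusions generate a weak model structure on $\mathcal S$, monoidal for $\otimes$. Its cofibrations are the levelwise decidable injections. It is Quillen equivalent to the constructive Kan–Quillen structure.
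- **(W4)** [3.2 and its proof, 3.3, 2.3.6] Let $\mathcal S$ act on a complete and cocomplete category, with right adjoints in both variables and with $*$ acting as the identity. Let $\mathcal I$ and $\mathcal J\subset\mathcal I\text{-cof}$ generate weak factorization systems. Suppose that corner products of boundary inclusions with $\mathcal I$ are $\mathcal I$-cofibrations. Suppose also that corner products of boundary inclusions with $\mathcal J$, and of horn inclusions with $\mathcal I$, lift against $\mathcal J$-fibrations between $\mathcal J$-fibrant objects. Then $\mathcal I$ and $\mathcal J$ generate a weak model structure. In it, a corner product of cofibrations between cofibrant objects is a cofibration, acyclic if one factor is. For cofibrant $X$, two copies of $\Delta^1\otimes X$ glued along one end form a weak cylinder.

**2.1.2 Construction.** Let $A$ be a small category. For $a\in A_0$ and $K\in\mathcal S$, let $y_aK\in\mathcal S^A$ be the diagram $A(a,-)\cdot K$. Put
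$$\mathcal I_A=\{y_a\partial\Delta^n\to y_a\Delta^n\},\qquad \mathcal J_A=\{y_a\Lambda^n_k\to y_a\Delta^n\}.$$
Pushouts of coproducts of these maps are levelwise decidable injections, and boundaries and horns are finite. So the small object argument applies [H20, Appendix C].

In particular, let $R_1X=X$, and let $R_{l+1}X$ be obtained by attaching a filler to every horn in $R_lX$. The union $RX$ is fibrant, since each horn has a least stage at which it appears. The inclusion $r_X\colon X\to RX$ is natural in $X$.

Call $X$ *free* if each functor $X_m\colon A\to\mathrm{Set}$ is given as a coproduct of representables. An $\mathcal I_A$-cell complex is free. Conversely, a free diagram is an $\mathcal I_A$-cell complex through its skeletal filtration. If $A$ is a set, every diagram is free.

**2.1.3 Proposition.** *The sets $\mathcal I_A$ and $\mathcal J_A$ generate a weak model structure on $\mathcal S^A$.*

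*Proof.* Apply (W4) to the objectwise action of $\mathcal S$. The functor $y_a$ commutes with this action and with colimits. Its right adjoint, evaluation at $a$, preserves both kinds of fibration. The hypotheses therefore follow from (W3). ∎

**2.1.4 Definition.** A map in $\mathcal S^A$ is a *weak equivalence* if its restriction is an equivalence in $\mathcal S^{A_0}$.

This makes sense for arbitrary diagrams, since all objects of $\mathcal S^{A_0}$ are cofibrant. Weak equivalences satisfy 2-out-of-3.

**2.1.5 Lemma.** *Restriction functors preserve weak equivalences, and each $r_X$ is a weak equivalence. A map between objects that are fibrant or cofibrant is a weak equivalence if and only if it is an equivalence.*

*Proof.* Let $v\colon J\to A$ be a functor from a set. Then $v^*$ preserves fibrations, so it is right Quillen. It also has a right adjoint, and $v^*y_aK$ is the coproduct of the $y_jK$ over all pairs $(j,\,a\to vj)$. Thus $v^*$ preserves both kinds of cell complex and is left Quillen. This gives the first two assertions.

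A fibration between fibrant objects is acyclic exactly when it lifts against $\mathcal I_A$, which is a condition on its restriction to $A_0$. So (W2) gives the last assertion for fibrant objects. It follows that $r_X$ is an equivalence for fibrant $X$. It is also one for cofibrant $X$, being an acyclic cofibration. The remaining cases follow by applying $R$. ∎

### 2.2 The derivator axioms

**2.2.1 Construction.** Let $h\colon(\mathcal S^A)^{\mathrm{fib}}\to\mathrm{Ho}(A)$ be the localization in (W1), taken to be the identity on objects. The category $\mathbb S(A)$ has all diagrams as objects, and
$$\mathbb S(A)(X,Y)=\mathrm{Ho}(A)(RX,RY).$$
Put $\gamma=hR\colon\mathcal S^A\to\mathbb S(A)$. By Lemma 2.1.5, $\gamma$ inverts exactly the weak equivalences. Every object is isomorphic to a free fibrant one, namely a cofibrant replacement of $RX$.

**2.2.2 Lemma.** *The functor $\gamma$ is the localization at weak equivalences. Every morphism $X\to Y$ has the form*
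$$\gamma(r_Y)^{-1}\gamma(g)\,\gamma(t)^{-1}\gamma(r_X),$$
*with $t$ an acyclic fibration.*

*Proof.* Any $f\in\mathrm{Ho}(A)(RX,RY)$ can be written $h(g)h(t)^{-1}$. By naturality of $r$, the displayed composite is then $e_Y^{-1}fe_X$, where $e_X=h(r_{RX})^{-1}h(Rr_X)$ is an automorphism. Since $f\mapsto e_Y^{-1}fe_X$ is a bijection, every morphism has the stated form.

If a functor $F$ inverts weak equivalences, it induces $\bar F$ on $\mathrm{Ho}(A)$. The formula $f\mapsto F(r_Y)^{-1}\bar F(f)F(r_X)$ extends $F$ along $\gamma$. The first paragraph shows that the extension is unique, and that natural transformations extend as well. ∎

Consequently the 2-functor $A\mapsto\mathcal S^A$ induces a prederivator $\mathbb S$. By (W3), $\mathbb S(1)$ is equivalent to the Kan–Quillen homotopy category.

**2.2.3 Theorem.** *$\mathbb S$ is a left derivator. For cofibrant $X$, the unit $X\to u^*\mathrm{Lan}_uX$ exhibits $\mathrm{Lan}_uX$ as $u_!X$.*

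*Proof.* (D1). The comparison functor is bijective on objects. Between free fibrant diagrams on $\coprod_JA_j$, maps and homotopies are $J$-indexed families of maps and homotopies. Choice for $J$ identifies the quotient of the product with the product of the quotients.

(D2). Write a morphism as in Lemma 2.2.2. If its restriction to $A_0$ is invertible, then $g$ is a weak equivalence.

(D3). The pair $(\mathrm{Lan}_u,u^*)$ is Quillen, so (W2) gives the adjoint and its description.

(D4). Suppose first that $C$ is a set. Then $p^*A(a,-)$ is the coproduct of the functors represented by the objects $(a,c,ua\to vc)$ of $u/v$. So $p^*$ preserves free diagrams. On a free diagram $X$, the mate is therefore represented by the ordinary isomorphism $\mathrm{Lan}_qp^*X\cong v^*\mathrm{Lan}_uX$.

The general case follows by the usual pasting argument, as in [G]. Let $w\colon C_0\to C$ be the inclusion, and paste the comma square of $(q,w)$ onto that of $(u,v)$. By (D2) and the case just proved, it is enough to show that the pasted square has an invertible mate. This square is the comma square of $(u,vw)$, precomposed with
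$$k\colon q/w\to u/vw,\qquad (a,\ \varphi\colon ua\to vc,\ \psi\colon c\to c')\mapsto(a,\ v\psi\circ\varphi).$$
The functor $k$ has a right adjoint with identity counit, given by taking $\psi$ to be an identity. Hence $k_!k^*\to\mathrm{id}$ is invertible, and the discrete case applies again. ∎

The next statement is not needed later. It says that $\mathbb S$ is a strong two-sided derivator.

**2.2.4 Proposition.** *Each $u^*\colon\mathbb S(B)\to\mathbb S(A)$ has a right adjoint, and the dual of (D4) holds. The functor $\mathbb S(A\times[1])\to\mathbb S(A)^{[1]}$ is full and essentially surjective.*

*Proof.* For $M\in\mathcal S^{B^{op}\times A}$, the coend $M\otimes_B-$ is a left adjoint functor $\mathcal S^B\to\mathcal S^A$ sending $y_bK$ to $M(b,-)\otimes K$. For $H(b,a)=B(b,ua)\cdot *$, it is $u^*$.

Choose a free cofibrant replacement $G\to RH$. Factor $H\sqcup G\to RH$ as a relative cell complex $H\sqcup G\to M$ followed by an acyclic fibration. The maps $H\to M\leftarrow G$ are decidable injections and weak equivalences, so they restrict to acyclic cofibrations over $B_0\times A_0$. By (W4), their corner products with the maps of $\mathcal I_B$ restrict to acyclic cofibrations over $A_0$. Composing the lifting functions along a cell decomposition, and passing to retracts, shows that
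$$u^*X\to M\otimes_BX\leftarrow G\otimes_BX$$
are weak equivalences for cofibrant $X$.

The diagrams $G(b,-)$ are free, so $G\otimes_B-$ is left Quillen by (W4). Thus $u^*$ has a right adjoint on $\mathbb S$. The dual mates are conjugate to those of (D4), hence invertible.

Essential surjectivity follows from Lemma 2.2.2. For fullness, represent the source by a free diagram, which is a cofibration $i$ between cofibrant objects of $\mathcal S^A$. Represent the target by a map between fibrant objects. A square between them that commutes up to homotopy can be made to commute by extending the homotopy along $i$. ∎

## 3 The universal property

### 3.1 Statement of the theorem

**3.1.1 Notation.** Let $\mathbb D$ be a left derivator, $I$ a set and $E\in\mathbb D(I)$. All categories and functors considered are over $I$, and $E_C$ denotes the restriction of $E$ to $C$. For $p\colon C\to A$, put
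$$\langle C\rangle_A=p_!E_C\in\mathbb D(A),\qquad \langle C\rangle=\langle C\rangle_I.$$
A functor $f\colon C\to C'$ over $A$ induces a morphism $\langle f\rangle_A$. We call $f$ an *$E$-equivalence over $A$* if this morphism is invertible. When no base is mentioned, it is $I$.

A category $C$ over a set $J$ is *$E$-contractible* if $C\to J$ is an $E$-equivalence over $J$. The object $E$ is *archimedean* if $I\times Z$ is $E$-contractible over $I$. Taking the constant diagram $*\in\mathbb S(I)$ for $E$ defines *$*$-equivalences*.

**3.1.2 Theorem.** *Let $\mathbb D$ be a left derivator.*

1. *If $E\in\mathbb D(I)$ is archimedean, every $*$-equivalence over $A$ is an $E$-equivalence over $A$.*
2. *Evaluation at $*$ is an equivalence from $\mathrm{Hom}_!(\mathbb S,\mathbb D)$ to the full subcategory of archimedean objects of $\mathbb D(1)$.*

The proof is completed in 3.2.4. It does not use (D1).

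**3.1.3 Construction.** Let $\mathrm{el}\,K$ be the category of simplices of a semi-simplicial set $K$, with arrows going from faces to simplices. For $X\in\mathcal S^A$, let $\pi\colon\int X\to A$ be the split opfibration with fibres $\mathrm{el}\,X(a)$. When $A$ is a set we also write $\mathrm{el}\,X$ for $\int X$.

For $E\in\mathbb D(1)$, put $\Phi_E(X)=\langle\int X\rangle_A$, with unit $\eta_X\colon E_{\int X}\to\pi^*\Phi_E(X)$. Given $u\colon B\to A$ and $\varphi\colon Y\to u^*X$, there is a functor $\bar\varphi\colon\int Y\to\int X$ over $u$. The adjunct of $\bar\varphi^*\eta_X$ is a morphism
$$\Phi_E(Y)\to u^*\Phi_E(X),$$
and these morphisms are compatible with composition. Taking $u=\mathrm{id}$ makes $\Phi_E$ a functor. Taking $\varphi=\mathrm{id}$ gives isomorphisms $\Phi_Eu^*\cong u^*\Phi_E$, by Lemma A.1(iv).

A transformation $\alpha\colon u\Rightarrow v$ lifts to a transformation between the two resulting functors $\int u^*X\to\int X$. It acts as the identity on constant diagrams. Its naturality with respect to $\eta_X$ says that our isomorphisms are compatible with $\alpha$. Thus $\Phi_E$ is a morphism of prederivators $\mathcal S^{(-)}\to\mathbb D$, and it is functorial in $E$.

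The main step is the following result, proved in Subsection 3.3.

**3.1.4 Proposition.** *If $E\in\mathbb D(I)$ is archimedean, then $\mathrm{el}$ sends weak equivalences in $\mathcal S^I$ to $E$-equivalences.*

### 3.2 Generation by the point

**3.2.1 Lemma.** *For $\mathbb D=\mathbb S$ there is an isomorphism $\kappa_X\colon\Phi_*(X)\to X$, natural in $X\in\mathcal S^A$ and compatible with restriction.*

*Proof.* Let $\Delta^\bullet$ be the diagram on $\int X$ sending an $n$-simplex to $\Delta^n$. Let $\Delta^{\bullet+1}$ be obtained by adjoining a last vertex. There are natural maps
$$*\longrightarrow\Delta^{\bullet+1}\longleftarrow\Delta^\bullet\longrightarrow\pi^*X.$$

Any family of vertex inclusions $\{v\}\to\Delta^n$ is a composite of horn attachments. At stage $m$, attach the faces $S\cup\{v\}$ with $v\notin S$ and $|S|=m$, each along the horn missing $S$. By 2-out-of-3, the first two maps above are therefore weak equivalences. We obtain $\zeta_X\colon *\to\pi^*X$ in $\mathbb S(\int X)$, and define $\kappa_X$ as its adjunct.

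For $\varphi\colon Y\to u^*X$ we have
$$\bar\varphi^*\zeta_X=\pi^*\varphi\circ\zeta_Y.\tag{1}$$
This gives naturality and compatibility with restriction.

By (D2), it remains to prove that $\kappa_X$ is invertible when $A$ is a set. In that case $\Delta^\bullet$ is free: its $m$-simplices form the coproduct of the functors $(\mathrm{el}\,X)(\tau,-)$, over the $m$-simplices $\tau$ of $X$. Moreover $\mathrm{Lan}_\pi\Delta^\bullet=X$. Theorem 2.2.3 concludes the proof. ∎

**3.2.2 Corollary.** *Every object of $\mathbb S(I)$ is archimedean.*

*Proof.* We have $Z=\mathrm{el}\,L$, where $L$ is the infinite path with vertices $0,2,4,\dots$. The inclusion of the first vertex in $L$ is a composite of horn attachments. By Lemma 3.2.1, the section $0$ of $Z\to1$ is a $*$-equivalence. So $*$ is archimedean, over any set by Lemma A.1(v).

A general object is $\langle C\rangle$ with $C=\mathrm{el}\,K$. By Lemma A.1(iv), its counit for $I\times Z\to I$ is $\langle C\times Z\rangle\to\langle C\rangle$. This is invertible by Lemma A.1(v). ∎

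Let $NC$ be the semi-simplicial nerve of a category $C$. Its $n$-simplices are all functors $[n]\to C$.

**3.2.3 Lemma.** *For any $\mathbb D$ and $E$, the last vertex functor $\mathrm{el}\,NC\to C$ is an $E$-equivalence.*

*Proof.* Its slice over $c$ is $\mathrm{el}\,N(C/c)$. For a simplex $x$ of $N(C/c)$, let $x^+$ be obtained by appending the terminal object $1_c$. The face inclusions $x\to x^+\leftarrow(1_c)$ give one zigzag contracting the whole family of slices. Apply Lemma A.1(ii) and (iii). ∎

**3.2.4 Proof of Theorem 3.1.2.** (1) By Lemma A.1(iii), applied in both derivators, we may assume that $A$ is a set. By Lemma A.1(v), we may take it to be $I$. If $f$ is a $*$-equivalence, so is $\mathrm{el}\,Nf$, by Lemma 3.2.3. Then $Nf$ is a weak equivalence by Lemma 3.2.1. So $\mathrm{el}\,Nf$ is an $E$-equivalence by Proposition 3.1.4, and so is $f$ by Lemma 3.2.3.

(2) Let $E\in\mathbb D(1)$ be archimedean. By (D2), Lemma A.1(v) and Proposition 3.1.4, $\Phi_E$ inverts weak equivalences. It therefore induces a morphism $\Phi_E\colon\mathbb S\to\mathbb D$.

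To see that it is cocontinuous, let $u\colon A\to B$ and let $X\in\mathcal S^A$ be free. The mate $u_!\Phi_E(X)\to\Phi_E(u_!X)$ is induced by the functor
$$\textstyle\int X\to\int\mathrm{Lan}_uX$$
over $B$. For the object $*$ of $\mathbb S$, the isomorphism $\kappa$ identifies this mate with $u_!X\cong\mathrm{Lan}_uX$. So this functor is a $*$-equivalence over $B$, hence an $E$-equivalence over $B$ by (1).

Since $\int *=A$, we have $\Phi_E(*)\cong E$, naturally in $E$.

Conversely, let $F\colon\mathbb S\to\mathbb D$ be cocontinuous. Then $F(*)$ is archimedean by Corollary 3.2.2. Taking the adjunct of $F(\zeta_X)$ gives a morphism
$$\Phi_{F(*)}(X)=\pi_!F(*)\longrightarrow F(\pi_!*)\xrightarrow{F(\kappa_X)}F(X).$$
Both factors are invertible. By equation (1) and Lemma 2.2.2, these morphisms form a modification, and they are natural in $F$. Thus $E\mapsto\Phi_E$ is quasi-inverse to evaluation. ∎

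The problem can also be put in terms of locality, as in [Sh]. Say that $\mathbb D$ is *$\mathbb S$-local* if, over any set $I$, a functor that is an $E$-equivalence for all $E\in\mathbb S(I)$ is one for all $E\in\mathbb D(I)$. Theorem 3.1.2(1) and Corollary 3.2.2 give:

**3.2.5 Corollary.** *A left derivator $\mathbb D$ is $\mathbb S$-local if and only if every object of every $\mathbb D(I)$ is archimedean.*

### 3.3 Horn fillers and subdivisions

We now prove Proposition 3.1.4. Fix $E\in\mathbb D(I)$, and write $\Psi(K)=\langle\mathrm{el}\,K\rangle$ for $K\in\mathcal S^I$. All constructions are performed fibrewise over $I$.

For a finite poset $Q$ with decidable order, let $PQ$ be the poset of its nonempty chains. Taking images makes $P$ a functor on monotone maps. Note that $P[n]=\mathrm{el}\,\Delta^n$.

**3.3.1 Lemma.** *For any $E$, the functor $\Psi$ inverts weak equivalences between fibrant objects.*

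*Proof.* A simplex of $\Delta^1\otimes K$ is an $n$-simplex $\sigma$ of $K$ together with a chain in $[1]\times[n]$ that surjects onto $[n]$. Remembering only $\sigma$ defines a functor
$$\mathrm{el}(\Delta^1\otimes K)\to\mathrm{el}\,K.$$
Its slice over a $d$-simplex is $P([1]\times[d])$. These slices are contracted by the zigzag $S\subset S\cup\{(1,d)\}\supset\{(1,d)\}$. So the functor is an $E$-equivalence, by Lemma A.1(ii) and (iii).

The two end inclusions are sections of it, so they have the same image under $\Psi$. By (W4), $\Psi$ identifies homotopic maps between fibrant objects. By (W1), a weak equivalence between fibrant objects has a homotopy inverse. ∎

It remains to show that $\Psi$ inverts $r_K\colon K\to RK$. The next lemma uses the standard one-point moves for finite posets; compare [BM].

**3.3.2 Lemma.** *For all $l,n$ there is a specified finite zigzag of inequalities between monotone maps, joining the identity of $P^l[n]$ to a constant map.*

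*Proof.* For $l=0$ use $\mathrm{id}\le n$. Since $P$ preserves identities and constant maps, it is enough to construct a zigzag from $Pf$ to $Pg$ whenever $f\le g\colon Q\to Q$.

Enumerate $Q$ as $q_1,\dots,q_s$ so that each initial segment is upward closed. Let $f_i$ agree with $g$ on $q_1,\dots,q_i$ and with $f$ elsewhere. Each $f_i$ is monotone. The maps $f_{i-1}$ and $f_i$ differ only at $q_i$, where $f_{i-1}(q_i)\le f_i(q_i)$. Hence $f_{i-1}(S)\cup f_i(S)$ is a chain for every chain $S$. This defines a monotone map above both $Pf_{i-1}$ and $Pf_i$. ∎

**3.3.3 Construction.** For a category $C$ and $l\ge1$, let $N^lC$ be the semi-simplicial set whose $n$-simplices are the functors $P^l[n]\to C$. The maps
$$t_l=P^l(\max)\colon P^{l+1}[n]\to P^l[n]$$
are natural in $[n]$, so they induce $t_l^*\colon N^lC\to N^{l+1}C$.

The following is Kan's argument for $\mathrm{Ex}^\infty$ [K].

**3.3.4 Lemma.** *For every horn $y\colon\Lambda^n_k\to N^lC$, the horn $t_l^*y$ has a specified filler, natural in $C$.*

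*Proof.* Let $L=\mathrm{el}\,\Lambda^n_k$, the set of $S\in P[n]$ with $S\cup\{k\}\ne[n]$.

Each element of $P^l[n]$ has a *support*, the least face $S$ such that it lies in $P^lS$. The support is monotone, and $P^{l-1}L$ consists of the elements with support in $L$. So the compatible functors $P^lS\to C$ that make up $y$ glue to a functor $y\colon P^{l-1}L\to C$.

For $S\in P[n]$, put $\mu(S)=\max S$ if $S\in L$, and $\mu(S)=k$ otherwise. Define a monotone map on $P^2[n]$ by
$$\phi(S_0\subset\dots\subset S_m)=\{\mu(S_0),\dots,\mu(S_m)\}.$$
If some $S_i$ lies in $L$, this set is contained in $S_i\cup\{k\}$ for the largest such $S_i$. Otherwise it is $\{k\}$. So $\phi$ takes values in $L$. On $PL$ it agrees with $t_1$. The filler is $y\circ P^{l-1}\phi$. ∎

**3.3.5 Lemma.** *If $E$ is archimedean, there are morphisms $\rho_K\colon\Psi(RK)\to\Psi(K)$, natural in $K$, with $\rho_K\Psi(r_K)=\mathrm{id}$.*

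*Proof.* We first define natural maps $x^l\colon R_lK\to N^l(\mathrm{el}\,K)$ by recursion. The map $x^1$ sends $\sigma\colon\Delta^n\to K$ to $\mathrm{el}\,\sigma$. The map $x^{l+1}$ agrees with $t_l^*x^l$ on $R_lK$, and is given on each new filler by Lemma 3.3.4. This recursion takes place in sets and does not involve $\mathbb D$.

For a simplex $\sigma$ of $RK$, let $s(\sigma)$ be the least $l$ with $\sigma\in R_lK$. Passing to a face does not increase $s$. Let
$$T\subset\omega^{op}\times\mathrm{el}\,RK$$
be the full subcategory of pairs $(l,\sigma)$ with $\sigma\in R_lK$.

The projection $T\to\mathrm{el}\,RK$ is an $E$-equivalence. Indeed, its slice over $\sigma$ consists of pairs $(l,\tau)$, where $\tau\to\sigma$ is a face and $l\ge s(\tau)$. The family of slices is contracted by the zigzag
$$(l,\tau)\longleftarrow(\max(l,s(\sigma)),\tau)\longrightarrow(s(\sigma),\sigma).$$

The assignment $(l,\sigma)\mapsto P^l[\dim\sigma]$ is a covariant functor on $T$, through face inclusions and the maps $t_l$. Let $M\to T$ be the associated split opfibration. Its family of fibres is $E$-contractible by Lemmas 3.3.2 and A.2. This is the step that needs $E$ to be archimedean. By Lemma A.1(iv), the composite $a\colon M\to T\to\mathrm{el}\,RK$ is an $E$-equivalence.

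The functors $x^l(\sigma)\colon P^l[\dim\sigma]\to\mathrm{el}\,K$ form a cocone on $T$, because the $x^l$ commute with faces and with the $t_l^*$. They define a functor $e\colon M\to\mathrm{el}\,K$. The span
$$\mathrm{el}\,RK\xleftarrow{\ a\ }M\xrightarrow{\ e\ }\mathrm{el}\,K$$
is natural in $K$. Put $\rho_K=\langle e\rangle\langle a\rangle^{-1}$.

Finally, define $j\colon\mathrm{el}\,K\to M$ by sending an $n$-simplex $\sigma$ to $(1,\sigma)$ together with the top element of $P[n]$. Then $aj=\mathrm{el}\,r_K$ and $ej=\mathrm{id}$. Hence $\rho_K\Psi(r_K)=\mathrm{id}$. ∎

**3.3.6 Proof of Proposition 3.1.4.** The maps $r_{RK}$ and $Rr_K$ are weak equivalences between fibrant objects, so $\Psi$ inverts them by Lemma 3.3.1. In particular $\rho_{RK}$ is invertible. Naturality of $\rho$ at $r_K$ gives
$$\Psi(r_K)\,\rho_K=\rho_{RK}\,\Psi(Rr_K),$$
and the right-hand side is invertible. So $\Psi(r_K)$ has a right inverse as well as a left inverse.

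If $f$ is any weak equivalence, $\Psi$ inverts $Rf$ by Lemma 3.3.1. It therefore inverts $f$. ∎

## 4 The role of countable choice

### 4.1 Countable choice is sufficient

**4.1.1 Proposition.** *If $\mathbb D(I\times\mathbb N)\to\prod_{k\in\mathbb N}\mathbb D(I)$ is conservative, every $E\in\mathbb D(I)$ is archimedean.*

*Proof.* We omit the factor $I$ from the notation. Let $Z_k=\{0,\dots,2k\}\subset Z$. The maps $z\mapsto\min(z,m)$ for $m=2k,\dots,0$, with minimum taken in $\omega$, form a zigzag from the identity of $Z_k$ to a constant. So each $Z_k$ is $E$-contractible. By Lemma A.1(iv) and the hypothesis, the family $(Z_k)_{k\in\mathbb N}$ is $E$-contractible.

This is the family of fibres of the split opfibration
$$T=\{(k,z)\in\omega\times Z: z\in Z_k\}\longrightarrow\omega,$$
which is therefore an $E$-equivalence. As $\omega$ has an initial object, $T$ is $E$-contractible. The projection $T\to Z$ has the monotone section $z\mapsto(\lceil z/2\rceil,z)$. So $Z$ is a retract of $T$, and is $E$-contractible too. ∎

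Under countable choice, the hypothesis follows from (D1). This proves Theorem 1.1.2(2):

**4.1.2 Corollary.** *In CZF with countable choice, every left derivator $\mathbb D$ is $\mathbb S$-local, and $\mathrm{Hom}_!(\mathbb S,\mathbb D)\to\mathbb D(1)$ is an equivalence.*

### 4.2 Countable choice is necessary

**4.2.1 Assumption.** In this subsection we work in ZF. We assume that $\mathcal U$ is a free ultrafilter on $\mathbb N$ and that countable choice fails.

This is consistent if ZF is. In Cohen's first model there is an infinite Dedekind-finite set, so countable choice fails, and the Boolean prime ideal theorem holds there [HL].

For a small category $A$, let $A^{\mathcal U}$ be its ultrapower. Put
$$\mathbb D_{\mathcal U}(A)=\mathrm{Fun}(A^{\mathcal U},\mathrm{Set}).$$

**4.2.2 Theorem.** *$\mathbb D_{\mathcal U}$ is a left derivator, and the singleton in $\mathbb D_{\mathcal U}(1)=\mathrm{Set}$ is not archimedean.*

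*Proof.* The ultrapower functor on sets preserves finite limits, and this uses no choice. It thus induces a 2-functor on $\mathrm{Cat}$ preserving comma categories and sets of objects. Axioms (D2)–(D4) follow from the corresponding facts for set-valued functors.

For (D1), let $J$ be projective. There is no injection $\mathbb N\to J$, since otherwise $\mathbb N$ would be a retract of $J$ and hence projective. So every sequence in $J$ has finite image, and is constant on a member of $\mathcal U$. It follows that
$$\Big(\coprod_JA_j\Big)^{\mathcal U}\cong\coprod_JA_j^{\mathcal U},$$
which gives (D1).

The colimit of the singleton over $Z$ is the set of components of $Z^{\mathcal U}$. Comparable elements of $Z$ differ by at most $1$. Hence the sequences that are bounded on a member of $\mathcal U$ form a union of components. This union contains the constant sequences and omits the sequence $n\mapsto n$. So $Z^{\mathcal U}$ is not connected. ∎

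A cocontinuous morphism preserves archimedean objects. We obtain the following, which contains Theorem 1.1.2(3).

**4.2.3 Corollary.** *Under Assumption 4.2.1, no left derivator is freely generated, among all left derivators, by an archimedean object.*

**4.2.4 Remark.** The prederivator $\mathbb D_{\mathcal U}$ satisfies (D2)–(D4) and the finite case of (D1) whether or not countable choice holds. So the archimedean condition is needed even in ZFC if (D1) is imposed only for finite sets. Theorem 3.1.2 applies unchanged in that setting.

## A Calculus of constant diagrams

We keep Notation 3.1.1. The first four rules below are indexed forms of familiar ones; see [M, G]. For $C\to A$, we write $C/A_0$ for the comma category with $A_0\to A$, that is, the family of slices of $C$ over the objects of $A$.

**A.1 Lemma.**

(i) *Given $A\to B$, an $E$-equivalence over $A$ is an $E$-equivalence over $B$.*

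(ii) *Functors $f,g\colon C\to C'$ over $A$ that are related by a natural transformation lying over identities induce the same morphism. In particular, a category $C$ over a set $J$ is $E$-contractible if a finite zigzag of natural transformations joins $\mathrm{id}_C$ to a composite $C\to J\to C$.*

(iii) *A functor $C\to C'$ over $A$ is an $E$-equivalence over $A$ if and only if $C/A_0\to C'/A_0$ is one over $A_0$. In particular, $C\to A$ is an $E$-equivalence over $A$ if $C/A_0$ is $E$-contractible.*

(iv) *If $p\colon C\to A$ is a split opfibration and $u\colon B\to A$ is a functor, the canonical morphism $\langle B\times_AC\rangle_B\to u^*\langle C\rangle_A$ is invertible. In particular, $p$ is an $E$-equivalence over $A$ if its family of fibres is $E$-contractible.*

(v) *If $E$ is archimedean, then $C\times Z\to C$ is an $E$-equivalence over $C$, for every $C$. In particular, $E_J$ is archimedean for every set $J$ over $I$.*

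*Proof.* (i) Left Kan extensions compose.

(ii) Let $\eta\colon E_{C'}\to p'^*\langle C'\rangle_A$ be the unit. The two morphisms are the adjuncts of $f^*\eta$ and $g^*\eta$. The given transformation acts as the identity on diagrams restricted from $A$, such as the source and target of $\eta$. Its naturality therefore gives $f^*\eta=g^*\eta$.

(iii) By (D4), the restriction of $\langle C\rangle_A$ to $A_0$ is $\langle C/A_0\rangle_{A_0}$, naturally in $C$. Apply (D2). For the last assertion take $C'=A$. The slices of $A$ have terminal objects, so $A/A_0$ is $E$-contractible by (ii).

(iv) By (D4), $u^*\langle C\rangle_A\cong\langle p/u\rangle_B$. The inclusion $B\times_AC\to p/u$ has a left adjoint, which pushes an object forward along the opfibration. The unit and counit lie over identities of $B$, so (ii) applies. The last assertion follows by taking $B=A_0$ and using (D2).

(v) Apply (iv) to $I\times Z\to I$ and $C\to I$. ∎

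The zigzag in (ii) has one length for the whole family. The archimedean condition removes this restriction.

**A.2 Lemma.** *Let $E$ be archimedean, and let $(C_j)_{j\in J}$ be a family of categories, with $J$ a set over $I$. Suppose that each $C_j$ has a specified finite zigzag of natural transformations from its identity to the constant functor at a specified object. Then the family is $E$-contractible.*

*Proof.* Insert identities so that the zigzags alternate in direction, and extend them by their last term. For $C=\coprod_jC_j$ we obtain a functor $H\colon C\times Z\to C$ over $J$ and a function $m\colon J\to\mathbb N$. Here $H(-,0)$ is the identity, and $H(-,m(j))$ is constant on $C_j$.

The functors $c\mapsto(c,0)$ and $c\mapsto(c,m(j))$, for $c\in C_j$, are sections of $C\times Z\to C$. By Lemma A.1(v) and (i), they induce the same morphism over $J$. Composing with $H$ shows that $C\to J\to C$ induces the identity of $\langle C\rangle_J$. The composite $J\to C\to J$ is the identity, so $C\to J$ is an $E$-equivalence over $J$. ∎
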